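# Proof of the shift exponent 1/2 for the asymmetric two-layer $q$-state Potts model

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A comparison method based on the random-cluster representation is developed for two Potts layers with unequal intralayer couplings $J_1>J_2$ and a weak interlayer coupling $J_3$. We prove that the shift of the critical temperature lies between two positive multiples of $J_3^2$. Thus $\varphi=1/2$ for every real $q\ge1$ and every layer dimension $d\ge2$, whatever the order of the transition. For integer $q$ we also prove that the second layer can be replaced by an explicit pair interaction, with an error of order $J_3^3$. This gives the amplitude of the shift to leading order in $J_2/J_1$.

PACS number: 05.50.+q, 64.60.Cn

## I. Introduction

Magnetic films are often made of layers with different exchange constants, and their ordering temperature depends on the coupling between the layers. The simplest model has two Ising or Potts layers with intralayer couplings $J_1,J_2$ and interlayer coupling $J_3$. Its behavior at weak coupling is described by the shift exponent $\varphi$,

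$$T_C(J_3)-T_C(0)\sim J_3^{1/\varphi}. \tag{1}$$

For $J_1=J_2$, the scaling theories of Abe and Suzuki [1] predict that $\varphi$ equals the susceptibility exponent $\gamma$. For $J_1\ne J_2$, Oitmaa and Enting [2] proposed $\varphi=\gamma/2$. Later work on the Ising model pointed to $\varphi=1/2$ instead. This value was found by Horiguchi and Tsushima [3] and by Lipowski [4] with approximate methods, and exactly on the Bethe lattice by Hu, Izmailian and Oganesyan [5]. Mardani, Mirza and Ghaemi [6] obtained it numerically for the three-state model with $J_1=2J_2$. They supported it by decimating one plaquette, noted that a proof was missing, and suggested that it holds for all $q$. There are rigorous bounds for stacks of identical Ising layers [7] and rigorous results on weak finite-range perturbations of the planar Ising model [8]. We know of no proof of $\varphi=1/2$ on a Euclidean lattice.

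Here we prove the conjecture of [6] and identify the full second-order effect of the weaker layer. We compare derivatives with respect to different couplings, following Aizenman and Grimmett [9] and Bezuidenhout, Grimmett and Kesten [10]. The difficulty is that the second layer induces bonds of all lengths. The usual local modifications cost an exponential factor in the length, which these bonds overcome only when $J_2$ is small. We reduce the cost to the inverse of a first-layer correlation, and this suffices for every $J_2<J_1$.

In Sec. II the model is defined and the results are stated. In Sec. III the basic inequalities are derived. The shift exponent is obtained in Sec. IV, and the effective interaction and the amplitude in Sec. V.

## II. Two-Layer $q$-state Potts Model

Let $\Lambda$ be a finite box of $\mathbb Z^d$, $d\ge2$, with free boundary conditions. Each site carries spins $\sigma_x,\tau_x\in\{1,\dots,q\}$. With $K_i=J_i/kT\ge0$, the energy is given by

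$$-\frac{E}{kT}=K_1\sum_{\langle xy\rangle}\delta(\sigma_x,\sigma_y)+K_2\sum_{\langle xy\rangle}\delta(\tau_x,\tau_y)+K_3\sum_x\delta(\sigma_x,\tau_x). \tag{2}$$

We call the interlayer bonds *rungs*.

On a finite graph $H$, the random-cluster measure $\mu_H$ gives a set $\omega$ of open bonds a weight $q^{\#\text{clusters}}\prod_{e\in\omega}(e^{K_e}-1)$. For integer $q\ge2$, coloring the clusters uniformly and independently gives the Potts model, and

$$\mu_H(x\leftrightarrow y)=\frac{q\langle\delta(\sigma_x,\sigma_y)\rangle-1}{q-1}.$$

For other real $q\ge1$, the measure $\mu_H$ defines the model. We use the following standard facts [11].

- Increasing functions are positively correlated (the FKG inequality).
- The measure increases stochastically when couplings are raised or vertices are identified.
- Conditioning on some bonds contracts the open ones and deletes the closed ones.
- If $N$ counts the open bonds in a set with common coupling $K$, and $A$ is increasing, then

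$$\partial_K\mu(A)=\frac{\operatorname{Cov}(N,1_A)}{1-e^{-K}}\ge\operatorname{Cov}(N,1_A). \tag{3}$$

Let $G(o,z)$ be the probability that first-layer sites $o,z$ are connected in the two-layer model. Let $G_K(o,z)$ be the same quantity for a single layer with coupling $K$. Both increase with $\Lambda$, so the inequalities below pass to infinite volume.

The infinite single layer has a critical coupling $K_c\in(0,\infty)$. For $K>K_c$ one has $\inf_xG_K(0,x)>0$ [11]. For $K<K_c$, the cluster $\mathcal C_x$ of a site satisfies

$$\mu(|\mathcal C_x|\ge n)\le Ce^{-\kappa n} \tag{4}$$

for some $C,\kappa>0$, where $|\mathcal C_x|$ is its number of sites [12,13].

We define $T_C(J_3)$ as the supremum of the temperatures at which $\inf_xG(0,x)>0$ in infinite volume. For $J_3>0$, FKG shows that the second layer gives the same $T_C$. When $J_1>J_2$ we have $kT_C(0)=J_1/K_c$.

Fix $0<a<b$ with $a<K_c$, and assume

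$$K_2\le a,\qquad K_1\ge b,\qquad K_3\le h_0.$$

The small constant $h_0>0$ and the constants $C$ depend only on $q,d,a,b$, and never on $\Lambda$. Put $t(K)=(e^K-1)/(e^K-1+q)$.

**Theorem 1.** *For every real $q\ge1$ and all $o,z$,*

$$G_{K_1+K_*}(o,z)\le G(o,z)\le G_{K_1+CK_3^2}(o,z),\qquad K_*=t(K_2)\Big(\frac{K_3}{K_3+2dq}\Big)^2. \tag{5}$$

**Corollary 1.** *For every $q\ge1$, $d\ge2$ and $J_1>J_2>0$, there are $c_1,c_2>0$ such that, for small $J_3$,*

$$c_1J_3^2\le T_C(J_3)-T_C(0)\le c_2J_3^2. \tag{6}$$

For the sharper result, consider a single layer with nearest-neighbor coupling $K$ and, between every two sites $u\neq u'$, the additional coupling

$$K_3^2\,G_{K_2}(u,u')/q. \tag{7}$$

Let $G^{\rm eff}_K$ be its connection probability.

**Theorem 2.** *For every integer $q\ge2$ and all $o,z$,*

$$G^{\rm eff}_{K_1-CK_3^3}(o,z)\le G(o,z)\le G^{\rm eff}_{K_1+CK_3^3}(o,z). \tag{8}$$

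**Corollary 2.** *For integer $q\ge2$ and small $j_2=J_2/J_1$ and $j_3=J_3/J_1$,*

$$\frac{T_C(J_3)-T_C(0)}{T_C(0)}=\frac{K_c^2}{q^2}\,j_2\,j_3^2+O(j_2^2j_3^2+j_3^3). \tag{9}$$

## III. Correlation inequalities

### A. Identification of vertices

Let $H$ be any finite graph, possibly with some vertices already identified, and let $A=\{o\leftrightarrow z\}$. Let $P_{xy}$ be the event that $o$ and $z$ lie in different clusters, one containing $x$ and the other $y$. Define

$$\Gamma(x,y)=(q-1)\operatorname{Cov}(1_{x\leftrightarrow y},1_A)+\mu_H(P_{xy})\ \ge0. \tag{10}$$

This expression is unchanged when the pairs $(x,y)$ and $(o,z)$ are exchanged.

Identifying the vertices of a set $S$ multiplies $\mu_H$ by $D/\mu_H(D)$. Here $D=q^{|S|-n_S}$, and $n_S$ is the number of clusters meeting $S$. For $S=\{x,y\}$ we have $D=1+(q-1)1_{x\leftrightarrow y}$, so

$$\mu_{H/S}(A)-\mu_H(A)=\Gamma(x,y)/\mu_H(D). \tag{11}$$

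**Lemma 1.** *Let $B$ be a set of bonds of $H$, and let $N_B$ count its open bonds. If $0<g\le\mu_B(x\leftrightarrow y)$, where $\mu_B$ is the free measure on $B$, then*

$$\Gamma(x,y)\le\frac qg\operatorname{Cov}(N_B,1_A).$$

*Proof.* We prove the bound with $\lambda=q-1+1/g\le q/g$ in place of $q/g$.

First suppose that $H$ consists of $B$ with arbitrary identifications. Let $F=\{x\leftrightarrow y\}$, so that $\mu(F)\ge g$. The event $A\cup P_{xy}$ is increasing and coincides with $A$ on $F$. By FKG,

$$\mu(A\cap F)\ge[\mu(A)+\mu(P_{xy})]\,\mu(F),$$

and hence $\mu(P_{xy})\le\operatorname{Cov}(1_F,1_A)/g$. The function $N_B-1_F$ is increasing, so $\operatorname{Cov}(1_F,1_A)\le\operatorname{Cov}(N_B,1_A)$. This proves the bound in this case, for every pair $(o,z)$.

In general, condition on the configuration $\eta$ outside $B$. The conditional measure $\mu^\eta$ is of the type just treated. Put

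$$f_1(\eta)=\mu^\eta(x\leftrightarrow y),\qquad f_2(\eta)=\mu^\eta(N_B),\qquad f_3(\eta)=\mu^\eta(A).$$

Opening a bond $ij$ in $\eta$ identifies $i$ and $j$. By Eq. (11) and the symmetry of $\Gamma$, the resulting increments are

$$\Delta f_1=\frac{\Gamma^\eta_{ij}(x,y)}{\mu^\eta(D)},\qquad \Delta f_2=\frac{(q-1)\operatorname{Cov}^\eta(N_B,1_{i\leftrightarrow j})}{\mu^\eta(D)},$$

where $\Gamma^\eta_{ij}$ is Eq. (10) for $\mu^\eta$ with $(i,j)$ in place of $(o,z)$. The first case gives $(q-1)\Delta f_1\le\lambda\Delta f_2$. Thus $\lambda f_2-(q-1)f_1$ is increasing, as is $f_3$. By FKG and the law of total covariance,

$$\begin{aligned}\Gamma(x,y)&=\mathbb E\,\Gamma^\eta(x,y)+(q-1)\operatorname{Cov}(f_1,f_3)\\&\le\lambda\,\mathbb E\operatorname{Cov}^\eta(N_B,1_A)+\lambda\operatorname{Cov}(f_2,f_3)=\lambda\operatorname{Cov}(N_B,1_A).\qquad\square\end{aligned}$$

**Lemma 2.** *For every set $S$ of vertices,*

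$$\mu_{H/S}(A)-\mu_H(A)\le q^{|S|}\sum_{\{x,y\}\subset S}\Gamma(x,y).$$

*Proof.* The identification creates a new connection from $o$ to $z$ only on $\bigcup P_{xy}$. Since $1\le D\le q^{|S|}$, the left side is at most $\operatorname{Cov}(D,1_A)+q^{|S|}\sum\mu(P_{xy})$. Opening a bond raises $D$ by at most $(q-1)q^{|S|}$, and only if it connects a new pair in $S$. Hence $(q-1)q^{|S|}\sum1_{x\leftrightarrow y}-D$ is increasing, and FKG completes the proof. $\square$

### B. Comparison of two couplings

The next inequality is of a known type; see [14] for percolation and [15] for related random-cluster estimates. We include a proof.

**Lemma 3.** *On a finite graph with uniform coupling, every increasing event $F$ satisfies, for $0<K<K'$,*

$$\mu_K(F)\le\mu_{K'}(F)^\theta,\qquad\theta=\frac{e^{K'}-1+q}{e^K-1+q}>1.$$

*Proof.* Assume $F\neq\emptyset$, put $v=e^K-1$, and order the bonds. Let $\alpha_i$ and $\beta_i$ be the probabilities that bond $i$ is open, given the earlier bonds, under $\mu(\cdot|F)$ and $\mu$ respectively. Then $\alpha_i\ge\beta_i\ge v/(v+q)$. The relative entropy of the two Bernoulli laws is at most

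$$\frac{(\alpha_i-\beta_i)^2}{\beta_i(1-\beta_i)}\le\frac{v+q}{v}(\alpha_i-\beta_i).$$

Since $\beta_i$ is an increasing function, $\mu(\beta_i|F)\ge\mu(\omega_i)$. The chain rule for relative entropy therefore gives

$$-\ln\mu(F)\le\frac{v+q}v\sum_i[\mu(\omega_i|F)-\mu(\omega_i)]=(v+q)\,\partial_v\ln\mu(F).$$

Thus $(v+q)\ln\mu(F)$ is nondecreasing in $v$, which is the claim. $\square$

### C. Clusters of the second layer

Let $\nu_w$ be the law of the second-layer bonds and the rungs when the first layer is contracted to one vertex and the rungs have weight $w=e^{K_3}-1$. Let $\mathcal C_x$ be the cluster of $x$ formed by second-layer bonds alone. Let $S_x$ be the set of its sites whose rungs are open. Write $B(x,n)$ for the nearest-neighbor bonds of $\Lambda\cap(x+[-n,n]^d)$, in either layer.

**Lemma 4.** *If $\mathcal C\ni x$ is a connected subgraph with $n$ sites, and $S$ is a set of its sites, then*

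$$\nu_w(\mathcal C_x=\mathcal C,\ S_x=S)\le w^{|S|}\,\mu_{B(x,n),K_2}(\mathcal C_x=\mathcal C).$$

*Proof.* Let $\mathcal C$ have $\ell$ bonds, and put $v=e^{K_2}-1$. Let $O$ be the event that all bonds and rungs touching $\mathcal C$ are closed. Closing the bonds of $\mathcal C$ and the rungs of $S$ is a bijection from the event on the left onto $O$. Comparing weights, the left side is at most $w^{|S|}v^\ell q^{1-n}\nu_w(O)$.

All layer bonds touching $\mathcal C$ lie in $B=B(x,n)$. So in the same way $\mu_B(\mathcal C_x=\mathcal C)=v^\ell q^{1-n}\mu_B(O)$. Finally $\nu_w(O)\le\mu_B(O)$, because $\nu_w$ dominates $\mu_B$. $\square$

Set $b_0=(a+b)/2$. Take $\theta$ from Lemma 3 for the couplings $a<b_0$, take $\kappa$ from Eq. (4) at coupling $a$, and put $\epsilon=(1-1/\theta)/2$. For $y,y'$ in the box of $B(x,n)$, define

$$r_{x,n}(y,y')=\mu_{B(x,n),K_2}(y,y'\in\mathcal C_x,\ |\mathcal C_x|=n),\qquad g=\mu_{B(x,n),b_0}(y\leftrightarrow y').$$

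Outside this box, set $r_{x,n}=0$. Lemma 3 gives $r_{x,n}\le g^\theta$, and Eq. (4) gives $r_{x,n}\le Ce^{-\kappa n}$. Since $1-\epsilon=1/\theta+\epsilon$,

$$r_{x,n}(y,y')^{1-\epsilon}\le Cg\,e^{-\epsilon\kappa n}. \tag{12}$$

This is where the asymmetry of the layers is used. The factor $g$ cancels the cost in Lemma 1.

Choose $h_0$ so that $w_0=e^{h_0}-1\le1/2$ and $1+qw_0\le e^{\epsilon\kappa/2}$. Let $H$ be any graph containing the first layer with nearest-neighbor coupling $K\ge b_0$. Lemma 1 and Eq. (12) give, for every $x$,

$$\sum_{n\ge1}\sum_{y,y'}(1+qw_0)^n\,r_{x,n}(y,y')^{1-\epsilon}\,\Gamma(y,y')\le\sum_{n\ge1}m_n\operatorname{Cov}(N_{B(x,n)},1_A), \tag{13}$$

where $m_n=C(2n+1)^{2d}e^{-\epsilon\kappa n/2}$. A bond belongs to $B(x,n)$ for at most $(2n+1)^d$ sites $x$, and $\sum_n(2n+1)^dm_n<\infty$. Hence Eq. (3) yields

$$\sum_x\sum_{n\ge1}m_n\operatorname{Cov}(N_{B(x,n)},1_A)\le C\,\partial_K\mu_H(A). \tag{14}$$

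## IV. Shift exponent

### A. Lower bound in Theorem 1

The decimation of [6] can be turned into an inequality. Split each second-layer site into $2d$ copies, one for each lattice direction, and give each copy a rung of coupling $K_3/2d$. Identifying the copies restores the original model, so the splitting can only decrease $G$.

In the split graph, each first-layer bond is in parallel with its own path of three bonds. Couplings add in parallel, and $t$ is multiplicative in series [11]. The split graph is therefore equivalent to a single layer with coupling $K_1+K'$, where

$$t(K')=t(K_2)\,t(K_3/2d)^2.$$

Since $K/(K+q)\le t(K)\le K$, we have $K'\ge K_*$.

### B. Upper bound in Theorem 1

Given the second-layer bonds and the rungs, the first layer is a random-cluster model in which each set $S_x$ is identified. The conditional probability of $A$ increases with the bonds and rungs, and their law is dominated by $\nu_w$. For an upper bound we may therefore sample them from $\nu_w$.

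Go through the sites in a fixed order. If $x$ is not in a cluster already revealed, reveal $(\mathcal C_x,S_x)$. Given the past, the configuration on the unrevealed sites has the law $\nu_w$ of that smaller graph, which is dominated by $\nu_w$ on $\Lambda$. At each step we couple it below a fresh sample of $\nu_w$ on $\Lambda$. This produces *independent* sets $\tilde S_x$, $x\in\Lambda$, each with the law of $S_x$ under $\nu_w$, such that every revealed $S_x$ is contained in $\tilde S_x$.

Let $H$ be a single layer with coupling $K\ge b_0$ in which each $\tilde S_x$ is identified with probability $p$, independently for different $x$. Put $\Phi(p,K)=\mathbb E\,\mu_H(A)$. Then

$$G(o,z)\le\Phi(1,K_1),\qquad\Phi(0,K)=G_K(o,z).$$

Let $H_x$ be obtained in the same way but without using $\tilde S_x$. It is independent of $\tilde S_x$, and

$$\partial_p\Phi=\sum_x\mathbb E\big[\mu_{H_x/\tilde S_x}(A)-\mu_{H_x}(A)\big].$$

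Apply Lemmas 2 and 4. In a cluster of $n$ sites, the sum of $(qw)^{|S|}$ over the sets $S$ containing two given sites is at most $(qw)^2(1+qw)^n$. Using $r_{x,n}\le r_{x,n}^{1-\epsilon}$ and Eq. (13), we obtain

$$\partial_p\Phi\le(qw)^2\sum_x\sum_nm_n\,\mathbb E\operatorname{Cov}_{H_x}(N_{B(x,n)},1_A). \tag{15}$$

By Lemma 4 and Eq. (4),

$$\mathbb P(|\tilde S_x|\ge2)\le Cw^2\sum_nn^2(1+w)^ne^{-\kappa n}\le\tfrac12,$$

after decreasing $h_0$ if necessary. On the complementary event, which is independent of $H_x$, we have $H=H_x$. The covariances in Eq. (15) are nonnegative, so $\mathbb E\operatorname{Cov}_{H_x}\le2\,\mathbb E\operatorname{Cov}_H$. Equation (14) now gives

$$\partial_p\Phi\le CK_3^2\,\partial_K\Phi.$$

Hence $\Phi(p,K_1+CK_3^2(1-p))$ is nonincreasing in $p$. Comparing $p=1$ with $p=0$ proves Theorem 1. $\square$

### C. Critical temperature

Choose $K_cJ_2/J_1<a<b<K_c$. The hypotheses of Theorem 1 then hold for $T$ in a fixed neighborhood of $T_C(0)$ and for small $J_3$. The system is ordered if $K_1+K_*>K_c$, and $G$ decays exponentially if $K_1+CK_3^2<K_c$. In this neighborhood,

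$$K_c-K_1=K_c\,\frac{T-T_C(0)}{T},$$

while $K_*$ and $K_3^2$ are both of exact order $J_3^2$. Since $G$ is monotone in $T$, Corollary 1 follows. $\square$

Theorem 1 also controls the magnetization $m$, defined by $m^2=\limsup_{|x|\to\infty}G(0,x)$. At $T=T_C(0)$, it lies between the single-layer magnetizations at two couplings that exceed $K_c$ by amounts of order $J_3^2$. For the square-lattice Ising model, the exponent $1/8$ [16] shows that $m$ is of exact order $J_3^{1/4}$.

## V. Second-order analysis

In this section $q\ge2$ is an integer.

### A. Response to a general perturbation

Let $U$ be a function of the first-layer spins. Write $U(s,s')$ for its value at $\sigma_u=s$, $\sigma_{u'}=s'$, with the other spins fixed. Define

$$\|U\|_{uu'}=\max\big|U(s_1,s_1')-U(s_1,s_2')-U(s_2,s_1')+U(s_2,s_2')\big|,$$

where the maximum is over the four values and all the other spins.

**Lemma 5.** *On any ferromagnetic graph containing the first layer,*

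$$|\operatorname{Cov}(U,\delta(\sigma_o,\sigma_z))|\le\frac1q\sum_{\{u,u'\}}\|U\|_{uu'}\,\Gamma(u,u').$$

*Proof.* Let $\bar U(\omega)$ be the average of $U$ over colorings of the clusters. Consider two clusters $\mathcal C,\mathcal C'$, and write $U[s,s']$ for the value of $U$ when they have colors $s,s'$. Merging them changes $\bar U$ by the average, over the other colors, of

$$\frac1{2q^2}\sum_{s,s'}\big(U[s,s]-U[s,s']-U[s',s]+U[s',s']\big).$$

Telescoping site by site in both clusters bounds this change in absolute value by $\sum_{u\in\mathcal C,u'\in\mathcal C'}\|U\|_{uu'}$. Thus, with $L=\sum\|U\|_{uu'}1_{u\leftrightarrow u'}$, both $L+\bar U$ and $L-\bar U$ are increasing. It follows that $|\operatorname{Cov}(\bar U,1_A)|\le\operatorname{Cov}(L,1_A)$.

Given $\omega$, the mean of $\delta(\sigma_o,\sigma_z)$ is $[1+(q-1)1_A]/q$. Its conditional covariance with $U$ vanishes on $A$. Off $A$, this covariance equals $1/q$ times the change in $\bar U$ on merging the clusters of $o$ and $z$. Its absolute value is therefore at most $q^{-1}\sum\|U\|_{uu'}1_{P_{uu'}}$. The law of total covariance and Eq. (10) give the result. $\square$

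### B. The second layer in a weak field

Let $\rho(x,y)=\nu_{w_0}(y\in\mathcal C_x)$. By Lemma 4,

$$\rho(x,y)\le\sum_n(1+w_0)^n\,r_{x,n}(x,y). \tag{16}$$

In particular, $\rho$ decays exponentially, uniformly in $\Lambda$. The next lemma uses a disagreement coupling in the manner of van den Berg and Maes [17].

**Lemma 6.** *Put the second layer in fields $h\,\delta(\sigma_x,\tau_x)$, $0\le h\le h_0$, on any set of sites, with at most one spin held fixed. Let $f$ depend on the spins in a set $X$, with $|f|\le1$. Then the possible values of $\langle f\,|\,\tau_y\rangle$ differ by at most $2q^2\sum_{x\in X}\rho(x,y)$.*

*Proof.* Represent each field by a rung to a ghost vertex of color $\sigma_x$. Represent each prescribed spin by a permanently open rung to a ghost of its color. The bond measure is then the random-cluster measure with all ghosts identified, conditioned on a decreasing event: no layer cluster is attached to two colors.

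Let $\nu^+$ be $\nu_{w_0}$ with $y$ and the fixed site identified with the ghost. Its density with respect to $\nu_{w_0}$ is at most $q^2$. Sample $\nu^+$ together with the bond measures for two values of $\tau_y$, one bond at a time, using common uniform random variables. At each step, reveal a bond or rung touching the part of the layer cluster of $y$ found so far in the $\nu^+$ sample. By FKG and monotonicity, the other two samples remain below the $\nu^+$ sample.

When the exploration ends, the layer bonds leaving this cluster are closed in all three samples. The spins outside it then have the same conditional law for both values of $\tau_y$. The two means of $f$ thus differ by at most $2\nu^+(\mathcal C_y\cap X\ne\emptyset)$. $\square$

Let $Z_h(\sigma)$ be the partition function of the second layer in the fields $h\,\delta(\sigma_x,\tau_x)$, and put

$$W=\frac1q\sum_{\{u,u'\}}G_{K_2}(u,u')\,\delta(\sigma_u,\sigma_{u'}),\qquad U_h=\partial_h\ln Z_h-2hW.$$

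**Lemma 7.** *For $0\le h\le h_0$, we have $\|U_h\|_{uu'}\le Ch^2\rho(u,u')^{1-\epsilon}$.*

*Proof.* Let $\langle\cdot\rangle$ denote the second-layer average with fields at all sites except $u,u'$. Put

$$f=\delta(\sigma_u,\tau_u),\quad f'=\delta(\sigma_{u'},\tau_{u'}),\quad c(h)=\langle ff'\rangle-\langle f\rangle\langle f'\rangle,\quad w=e^h-1.$$

Restoring the two fields multiplies the partition function by $\langle(1+wf)(1+wf')\rangle$. Up to terms that are independent of $\sigma_u$ or of $\sigma_{u'}$, the function $\ln Z_h$ therefore equals

$$R=\ln\Big[1+\frac{w^2c(h)}{(1+w\langle f\rangle)(1+w\langle f'\rangle)}\Big].$$

Up to such terms, $W$ equals $c(0)=G_{K_2}(u,u')[\delta(\sigma_u,\sigma_{u'})/q-1/q^2]$. Hence

$$\|U_h\|_{uu'}\le4\max_\sigma|\partial_hR-2hc(0)|. \tag{17}$$

Lemma 6 gives $|c|\le C\rho(u,u')$ and $|\partial_h\langle f\rangle|\le C\sum_y\rho(u,y)\le C$, and likewise for $f'$. Next, with $Q=(f-\langle f\rangle)(f'-\langle f'\rangle)$,

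$$\partial_hc=\sum_{y\ne u,u'}\operatorname{Cov}\big(Q,\delta(\sigma_y,\tau_y)\big).$$

We bound each term in two ways. By Lemma 6, its absolute value is at most $C[\rho(u,y)+\rho(u',y)]$. On the other hand,

$$\langle Q|\tau_y\rangle=\operatorname{Cov}(f,f'|\tau_y)+(\langle f|\tau_y\rangle-\langle f\rangle)(\langle f'|\tau_y\rangle-\langle f'\rangle).$$

Lemma 6 bounds this by $C\rho(u,u')+C\rho(u,y)\rho(y,u')$, which is at most $C\rho(u,u')$ by FKG. Taking a weighted geometric mean of the two bounds gives

$$|\partial_hc|\le C\rho(u,u')^{1-\epsilon}\sum_y[\rho(u,y)+\rho(u',y)]^\epsilon\le C\rho(u,u')^{1-\epsilon}.$$

Differentiating $R$ yields $\partial_hR=2hc(h)+O\big(h^2(|c|+|\partial_hc|)\big)$. Also $|c(h)-c(0)|\le h\sup|\partial_hc|$. Substitution in Eq. (17) proves the lemma. $\square$

### C. Effective interaction

For $0\le h\le K_3$ and $K\ge b_0$, consider the two-layer model with couplings $(K,K_2,h)$, with the term $(K_3^2-h^2)W$ added to Eq. (2). This model is ferromagnetic. Its connection probability $\Psi(h,K)$ satisfies

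$$\Psi(K_3,K_1)=G(o,z),\qquad\Psi(0,K)=G^{\rm eff}_K(o,z).$$

Summing over the second layer and differentiating gives

$$\partial_h\Psi=\frac q{q-1}\operatorname{Cov}\big(U_h,\delta(\sigma_o,\sigma_z)\big).$$

Apply Lemmas 5 and 7, then Eq. (16) and the subadditivity of $x\mapsto x^{1-\epsilon}$. This gives

$$|\partial_h\Psi|\le Ch^2\sum_u\sum_n\sum_{u'}(1+w_0)^n\,r_{u,n}(u,u')^{1-\epsilon}\,\Gamma(u,u').$$

By Eqs. (13) and (14), there is a constant $C_1$ such that

$$|\partial_h\Psi|\le3C_1h^2\,\partial_K\Psi. \tag{18}$$

Decrease $h_0$ so that $C_1h_0^3\le b-b_0$. Then $\Psi(h,K_1+C_1(K_3^3-h^3))$ is nonincreasing in $h$, and $\Psi(h,K_1-C_1(K_3^3-h^3))$ is nondecreasing. Comparing $h=K_3$ with $h=0$ proves Theorem 2. $\square$

### D. Amplitude of the shift

Take $a=K_c/4$ and $b=K_c/2$, and let $K_2$ be small. The second layer alone is dominated by independent percolation of density $K_2$. Counting paths gives $G_{K_2}(u,u')\le2(2dK_2)^\ell$ at lattice distance $\ell$. For neighbors,

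$$G_{K_2}(u,u')=t(K_2)+O(K_2^3)=K_2/q+O(K_2^2).$$

The nearest-neighbor part of Eq. (7) is thus $K_2K_3^2/q^2+O(K_2^2K_3^2)$.

Now multiply the couplings in Eq. (7) with $\ell\ge2$ by a parameter $p\in[0,1]$. To bound the derivative in $p$, use Lemma 5, and then Lemma 1 with $B$ a shortest path from $u$ to $u'$ and $g=t(b_0)^\ell$. A bond lies on the chosen paths of at most $(2\ell+1)^{2d}$ pairs at distance $\ell$. The derivative in $p$ is therefore at most the derivative in $K$ multiplied by

$$CK_3^2\sum_{\ell\ge2}(2\ell+1)^{2d}\Big(\frac{2dK_2}{t(b_0)}\Big)^\ell=O(K_2^2K_3^2).$$

Integrating as in Sec. IV B and using Theorem 2, we find that $G$ lies between the single-layer correlations at the two couplings

$$K_1+K_2K_3^2/q^2\pm C(K_2^2K_3^2+K_3^3).$$

At $T=T_C(J_3)$ it follows that

$$K_c-K_1=K_2K_3^2/q^2+O(K_2^2K_3^2+K_3^3).$$

The left side of Eq. (9) equals $(K_c-K_1)/K_1$. Since $K_2=K_1j_2$, $K_3=K_1j_3$ and $K_1=K_c+O(j_3^2)$, Corollary 2 follows. $\square$

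On the square lattice $K_c=\ln(1+\sqrt q)$ [18]. For the three-state model, the coefficient in Eq. (9) is therefore $[\ln(1+\sqrt3)]^2/9$. For $q=2$, the form $K_c^2/q^2$ agrees with the limit $J_2/J_1\to0$ of the exact Bethe-lattice amplitude in [5].

## VI. Conclusion

The asymmetric two-layer Potts model has shift exponent $\varphi=1/2$, with no logarithmic correction, for all $q\ge1$, $d\ge2$ and $J_1>J_2>0$. This proves the conjecture of [6] and excludes the value $\gamma/2$ whenever $\gamma\ne1$. The proof uses no critical exponents, and it applies equally when the single-layer transition is of first order.

For integer $q$, the pair interaction of Eq. (7) reproduces the first-layer correlations at all distances, up to a change of order $K_3^3$ in $K_1$. The decimation of one plaquette gives its leading term for small $J_2/J_1$.

We have not proved that $[T_C(J_3)-T_C(0)]/J_3^2$ converges at fixed $J_2/J_1$. Theorem 2 reduces that question to one about a single layer. Our constants are not uniform as $J_2\to J_1$, and we make no claim about the symmetric model.

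## References

[1] R. Abe, Prog. Theor. Phys. **44**, 339 (1970); M. Suzuki, *ibid.* **46**, 1054 (1971).

[2] J. Oitmaa and I. G. Enting, J. Phys. A **8**, 1097 (1975).

[3] T. Horiguchi and N. Tsushima, Physica A **238**, 295 (1997).

[4] A. Lipowski, Physica A **250**, 373 (1998).

[5] C.-K. Hu, N. Sh. Izmailian and K. B. Oganesyan, arXiv:cond-mat/9904008.

[6] T. Mardani, B. Mirza and M. Ghaemi, arXiv:cond-mat/0510011.

[7] E. F. Borel, A. Procacci, R. Sanchis and R. W. C. Silva, arXiv:2404.07079.

[8] A. Giuliani, R. L. Greenblatt and V. Mastropietro, arXiv:1204.4040.

[9] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[10] C. Bezuidenhout, G. Grimmett and H. Kesten, Commun. Math. Phys. **158**, 1 (1993).

[11] G. Grimmett, *The Random-Cluster Model* (Springer, 2006).

[12] H. Duminil-Copin, A. Raoufi and V. Tassion, Ann. Math. **189**, 75 (2019).

[13] T. Hutchcroft, Probab. Math. Phys. **1**, 147 (2020); arXiv:1901.10363.

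[14] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Chap. 2.

[15] G. Grimmett and M. S. T. Piza, Commun. Math. Phys. **189**, 465 (1997).

[16] C. N. Yang, Phys. Rev. **85**, 808 (1952); E. W. Montroll, R. B. Potts and J. C. Ward, J. Math. Phys. **4**, 308 (1963).

[17] J. van den Berg and C. Maes, Ann. Probab. **22**, 749 (1994).

[18] V. Beffara and H. Duminil-Copin, Probab. Theory Relat. Fields **153**, 511 (2012).
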